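\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,cite}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diverg}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[Non-local limits of planar elastic energies]{Non-local limits of planar elastic energies: Hinged inclusions and Mosco closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure of the set of linear elastic energies on a planar domain with respect to Mosco convergence. It consists of all lower semicontinuous non-negative quadratic forms that vanish on rigid motions; the corresponding theorem in three dimensions is due to Camar-Eddine and Seppecher. We deduce this from a sharper result for equicoercive energies: Every such form that dominates the energy of a given material is a limit of composites made of this material and finitely many disjoint stiff discs of vanishing total area. The proof moves non-local interactions to polygonal curves by averaging and carries them along these curves by thin chains of hinged triangles. We also show that the analogous density theorem for scalar diffusion energies is false in the plane.
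\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study which effective energies can be produced by fine mixtures of linearly elastic materials in the plane if the contrast between the materials is not bounded. Any Mosco limit of such energies is a lower semicontinuous quadratic form that vanishes on rigid motions. If the mixtures are obtained by stiffening a fixed material, then the limit also dominates the energy of that material. We prove that there are no other restrictions. The difficulty is specific to dimension two: A stiff connection between two distant places cuts the body and drags the surrounding material along. We replace such connections by thin mechanisms that transmit one real number exactly and follow the surrounding material in all other respects.

The question goes back to the scalar case. Mosco observed that limits of diffusion energies $\mathcal{D}_a(u)=\int_\Omega a|\nabla u|^2dx$ are Dirichlet forms which may have a non-local part, \cite{Mosco94}; see also \cite{BellieudBouchitte98}. Camar-Eddine and Seppecher showed that in dimension at least three every Dirichlet form vanishing on constants is such a limit, \cite{CES02}. Dimension one was settled in \cite{AlibertSeppecher08}. For the elastic energies
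\[\mathcal{E}_a(u)=\int_\Omega a\,W(e(u))\,dx,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T),\]
there is no maximum principle, and limits may contain higher derivatives, \cite{PideriSeppecher97}. The main theorem of \cite{CES03} says that in dimension three the Mosco closure of the isotropic elastic energies contains every lower semicontinuous non-negative quadratic form that vanishes on rigid motions. Both density theorems use thin fibres. In space these can pass each other, and the body hardly feels them because lines have zero capacity. In the plane neither is true, and to our knowledge the planar case of both theorems has remained open.

Several classes of planar limits are known. Milton and Cherkaev realized every positive definite elasticity tensor by mixing a very soft and a very stiff phase, \cite{MiltonCherkaev95}. Effective tensors of mixtures of a fixed material with an almost rigid one were studied in \cite{MHB17} by means of thin walls with an internal mechanism. Pantographic trusses and frames give higher gradient energies, \cite{AbdoulAnzizSeppecher18, ASdI03}. Guevara Vasquez, Milton and Onofrei characterized the response matrices of finite planar spring networks, \cite{GMO11}; these networks are not embedded in a surrounding material. For equicoercive sequences, that is, for $a_n\geq 1$, Briane and Casado-D\'iaz proved that planar diffusion energies have only strongly local limits, \cite{BrianeCasado07}. Briane and Camar-Eddine obtained a compactness theorem for equicoercive planar elasticity under an $L^1$-type bound on the coefficients, and an example with a second gradient limit in the absence of such a bound, \cite{BrianeCamar07}. Similar results for plates and Stokes flows are in \cite{BrianeCasado12}. These works do not determine the closure of the planar elastic energies, with or without equicoercivity.

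One step of our proof uses an averaging idea of Creo, Hinz and Lancia, \cite{CHL23}, which refines a method from \cite{Hinz09}. They approximate the sum of a Dirichlet integral and a non-local form on a fractal curve by similar sums in which the non-local part lives on inscribed polygons. The gap in dimension is bridged by averaging over edges and by treating long and short ranges differently, so that only the long range part survives. We consider interactions spread over a two-dimensional body, and we ask that they be produced by an actual material. In a first step a given functional of the displacement $u$ is replaced by a weighted elongation
\[L(u)=\int_\Gamma g\ \tau\cdot e(u)\tau\ d\mathcal{H}^1\]
of a single long arc $\Gamma$ with unit tangent $\tau$. Along an inscribed polygon with vertices $x_0,\dots,x_n$ and edge directions $\tau_j$ we then place rigid triangles which touch at their corners. Up to sign, the opening $\Theta_j$ of the hinge at $x_j$ obeys
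\[\Theta_j-\Theta_{j-1}=g(x_j)\ \tau_j\cdot\big(u(x_j)-u(x_{j-1})\big).\]
If the first and the last hinge are locked, a Riemann sum for $L(u)$ must vanish. This is the long range effect, and averaging shows that it persists under weak convergence. Since the running sum is stored in an angle, it moves points only by amounts of order $1/n$. The short range disturbance of the surrounding material therefore has energy of order $1/n$. Storing information in the opening of a hinge is familiar from pantographs, \cite{ASdI03}. The point here is that the chain adds up a prescribed functional and imposes no other constraint in the limit.

In Theorem \ref{T:constraints} we prove that every closed subspace of $H^1(\Omega,\mathbb{R}^2)$ containing the rigid motions is a limit of constraints imposed by rigid discs of vanishing total area. Combined with a dilation argument of Halmos, \cite{Halmos50}, this gives our main result, Theorem \ref{T:main}, which identifies all Mosco limits of equicoercive planar elastic energies. Two phases and circular inclusions suffice, and the reference material is arbitrary. The planar counterpart of the theorem in \cite{CES03} follows as Theorem \ref{T:closure}. For scalar energies the answer is the opposite one: Theorem \ref{T:scalar} derives an obstruction from Euler's formula and shows that the density theorem of \cite{CES02} fails in the plane, even without equicoercivity. We do not give a full description of the scalar closure.

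Section \ref{S:Energies} fixes the setting. The chains are constructed in Section \ref{S:Chains}, and Section \ref{S:Curves} reduces general functionals to functionals on arcs. Sections \ref{S:Constraints} and \ref{S:Closure} contain the closure theorems and Section \ref{S:Scalar} the scalar obstruction. Consequences for equilibria and eigenvalues are noted in Section \ref{S:Apps}.

We write $|S|$ for the Lebesgue measure of a set $S\subset\mathbb{R}^2$, $\mathcal{H}^1$ for the one-dimensional Hausdorff measure, $\conv$ for the convex hull and $x^\perp$ for the vector $x$ rotated by $\pi/2$. Triangles and discs are closed and have nonempty interior.

\section{Elastic energies and rigid inclusions}\label{S:Energies}

Throughout, $\Omega\subset\mathbb{R}^2$ is a bounded Lipschitz domain. For each $x\in\Omega$ we are given a quadratic form $W(x,\cdot)$ on symmetric $2\times2$ matrices, measurable in $x$, such that
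\[c_W^{-1}|e|^2\leq W(x,e)\leq c_W|e|^2\]
with a constant $c_W\geq 1$. A homogeneous isotropic material with any admissible Poisson ratio is a special case. We abbreviate $L^2:=L^2(\Omega,\mathbb{R}^2)$ and $H^1:=H^1(\Omega,\mathbb{R}^2)$. A \emph{coefficient} is a measurable function $a:\Omega\to(0,+\infty)$ that is bounded and bounded away from zero. We set
\[\mathcal{E}_a(u):=\int_\Omega a(x)\,W(x,e(u)(x))\,dx,\quad u\in H^1,\]
and $\mathcal{E}_a:=+\infty$ on $L^2\setminus H^1$. We write $\mathcal{E}:=\mathcal{E}_1$.

Let $\mathcal{R}:=\{x\mapsto b+\omega x^\perp:\ b\in\mathbb{R}^2,\ \omega\in\mathbb{R}\}$ be the space of (infinitesimal) rigid motions, and let $L^2_0$ be its orthogonal complement in $L^2$. By Korn's inequality
\[X:=H^1\cap L^2_0\]
is a Hilbert space with scalar product $\mathcal{E}(\cdot,\cdot)$, and its norm is equivalent to that of $H^1$.

By a \emph{form} we mean a lower semicontinuous quadratic form $F$ with values in $[0,+\infty]$. Its domain $D(F):=\{F<+\infty\}$ need not be dense. As in \cite{CES03}, a form on $L^2$ is called \emph{objective} if it vanishes on $\mathcal{R}$. In this case $F(u+r)=F(u)$ for all $r\in\mathcal{R}$.

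\begin{examples}\label{Ex:forms} The following forms are objective and dominate $\mathcal{E}$.
\begin{enumerate}
\item[(i)] The higher gradient energies $\mathcal{E}(u)+\int_\Omega|\nabla^mu|^2dx$, $m\geq2$.
\item[(ii)] The superpositions
\[\mathcal{E}(u)+\int\!\!\int\big((u(x)-u(y))\cdot(x-y)\big)^2\,k(x,y)\,\mu(dx)\mu(dy)\]
with a Borel kernel $k\geq0$. Here $\mu$ may be the Lebesgue measure on $\Omega$. It may also be the natural measure on a Koch curve in $\Omega$, which gives elastic analogs of the energies in \cite{CHL23}.
\item[(iii)] The form that equals $\mathcal{E}$ on a closed subspace $V\supset\mathcal{R}$ of $H^1$ and $+\infty$ elsewhere. For instance, $V$ may consist of the divergence free or of the holomorphic displacements.
\end{enumerate}
\end{examples}

The displacements compatible with a rigid inclusion occupying a compact set $S\subset\Omega$ form the closed subspace
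\[V(S):=\{u\in H^1:\ e(u)=0\ \text{a.e. on }S\}.\]
An element of $V(S)$ agrees with a rigid motion on each triangle or disc contained in $S$. Two rigid triangles with a common vertex are automatically hinged there.

\begin{lemma}\label{L:hinge}
Let $T,T'\subset\Omega$ be triangles with a common vertex $z$. If $u\in H^1$ agrees a.e. with $r\in\mathcal{R}$ on $T$ and with $r'\in\mathcal{R}$ on $T'$, then $r(z)=r'(z)$.
\end{lemma}

\begin{proof}
For small $\rho$ each of the sets $T\cap B(z,\rho)$ and $T'\cap B(z,\rho)$ fills a fixed fraction of $B(z,\rho)$. By Poincar\'e's inequality the averages of $u$ over these sets differ by at most $C\|\nabla u\|_{L^2(B(z,\rho))}$, and in dimension two $C$ does not depend on $\rho$. Now let $\rho\to0$.
\end{proof}

\section{Polygonal curves and hinged chains}\label{S:Chains}

\begin{assumption}\label{A:arc}
The map $\gamma:[0,\ell]\to\Omega$ is smooth and injective with $|\gamma'|=1$, and $g\in C_c^\infty((0,\ell))$.
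\end{assumption}

We write $\Gamma:=\gamma([0,\ell])$ and call
\begin{equation}\label{E:L}
L(u):=-\int_0^\ell (g\gamma')'(s)\cdot u(\gamma(s))\,ds,\quad u\in H^1,
\end{equation}
the \emph{arc functional} on $\Gamma$ with weight $g$. It is bounded on $H^1$ by the trace theorem. For smooth $u$ an integration by parts gives
\begin{equation}\label{E:Lsmooth}
L(u)=\int_0^\ell g\,\gamma'\cdot(u\circ\gamma)'\,ds=\int_0^\ell g\ \gamma'\cdot e(u)(\gamma)\gamma'\,ds.
\end{equation}
Hence $L$ vanishes on $\mathcal{R}$ and does not depend on the orientation of $\Gamma$.

In this section Assumption \ref{A:arc} is in force, $n$ is large, and $c,C>0$ denote constants that depend only on $\Omega$, $\gamma$ and $g$. We extend $\gamma$ to a slightly larger interval, keeping its properties, and we extend $g$ by zero. Set
\[h:=\ell/n,\qquad s_j:=jh,\qquad x_j:=\gamma(s_j),\qquad g_j:=g(s_j).\]
For $0\leq j\leq n+1$ let $h_j$ be the length, $m_j$ the midpoint and $\tau_j$ the unit direction of the edge from $x_{j-1}$ to $x_j$, and let $\nu_j:=\tau_j^\perp$. The weight enters through a slight tilt of the normals: We put
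\begin{equation}\label{E:tilt}
\varepsilon_j:=\frac{(-1)^j}{2}h_jg_j,\qquad d_j^\pm:=\nu_j\pm\varepsilon_j\tau_j,\qquad p_j^\pm:=m_j\pm h\,d_j^\pm,\qquad q_j^\pm:=m_j\pm2h\,d_j^\pm.
\end{equation}
The \emph{levers} and \emph{links} are the triangles
\[T_j^\pm:=\conv\{x_j,q_j^\pm,p_{j+1}^\pm\},\quad 0\leq j\leq n,\qquad N_j^\pm:=\conv\Big\{p_j^\pm,q_j^\pm,q_j^\pm-\frac h2\tau_j\Big\},\quad 1\leq j\leq n,\]
respectively. The \emph{locks} are the discs of radius $h/10$ centered at $x_0$ and $x_n$. The \emph{chain} $M_n$ is the union of all levers, links and locks, see Figure \ref{F:chain}.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[xscale=1.7,yscale=0.9]
\draw[dashed] (-0.8,0)--(4.8,0);
\foreach \s in {1,-1}{
 \foreach \j in {0,...,4}{\filldraw[fill=gray!30] (\j,0)--(\j-0.5,2*\s)--(\j+0.5,\s)--cycle;}
 \foreach \j in {1,...,4}{\filldraw[fill=gray!75] (\j-0.5,\s)--(\j-0.5,2*\s)--(\j-1,2*\s)--cycle;}}
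\fill (0,0) ellipse (0.1 and 0.19);
\fill (4,0) ellipse (0.1 and 0.19);
\node at (2.02,1) {\small $T_j^+$};
\node at (2.02,-1) {\small $T_j^-$};
\node at (1.25,2.35) {\small $N_j^+$};
\node at (2.27,0.17) {\small $x_j$};
\end{tikzpicture}
\end{center}
\caption{Sketch of a straight chain with levers (light), links (dark) and locks.}
\label{F:chain}
\end{figure}

\begin{lemma}\label{L:geometry}
For large $n$ the following holds.
\begin{enumerate}
\item[(i)] The triangles $T_j^\pm$ and $N_j^\pm$ have area at least $ch^2$ and lie in $B_j:=B(x_j,3h)$. The balls $B_j$ lie in $\Omega$, and no point belongs to more than $C$ of them.
\item[(ii)] The pairs $(T_j^+,T_j^-)$, $(T_{j-1}^\pm,N_j^\pm)$ and $(N_j^\pm,T_j^\pm)$ meet exactly in the vertices $x_j$, $p_j^\pm$ and $q_j^\pm$, respectively. If $(T,T')$ is such a pair with common vertex $z$, then
\[|x-z|+|y-z|\leq C|x-y|,\quad x\in T,\ y\in T'.\]
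\item[(iii)] Any other two triangles have distance at least $ch$. Each lock overlaps the two levers at its center and has distance at least $ch$ from all other pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the model case $\gamma(s)=(s,0)$, $h=1$, $g=0$. Then $T_j^\pm$ has the vertices $(j,0)$, $(j-\frac12,\pm2)$, $(j+\frac12,\pm1)$, and $N_j^\pm$ has the vertices $(j-\frac12,\pm1)$, $(j-\frac12,\pm2)$, $(j-1,\pm2)$. The intersections are as stated. Two triangles that meet only in a common vertex are separated by a positive angle, which gives the inequality in (ii). All these properties are stable under small displacements of the vertices, as long as common vertices remain common.

In general $\gamma$ is bi-Lipschitz. Hence there is some $j_0$, independent of $n$, such that $\dist(B_i,B_j)\geq h$ whenever $|i-j|>j_0$. After a dilation by $1/h$ and a Euclidean motion, the pieces whose indices differ from a given $j$ by at most $j_0$ have their vertices within $Ch$ of those of the model. This proves the lemma.
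\end{proof}

Rigid motions of $T_j^+$ and $T_j^-$ that agree at $x_j$ can be written as
\begin{equation}\label{E:rj}
r_j^\pm(x)=U_j+(\omega_j\pm\theta_j)(x-x_j)^\perp
\end{equation}
with $U_j\in\mathbb{R}^2$ and $\omega_j,\theta_j\in\mathbb{R}$. The next lemma describes the effect of the links.

\begin{lemma}\label{L:kinematics}
Let $1\leq j\leq n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For each of the two signs there is a rigid motion that agrees with $r_{j-1}^\pm$ at $p_j^\pm$ and with $r_j^\pm$ at $q_j^\pm$.
\item[(ii)] We have
\begin{align}
\omega_{j-1}+\omega_j&=2h_j^{-1}\,\nu_j\cdot(U_j-U_{j-1}),\label{E:omega}\\
(-1)^j\theta_j-(-1)^{j-1}\theta_{j-1}&=g_j\,\tau_j\cdot(U_j-U_{j-1}).\label{E:theta}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
A rigid motion with values $b$ and $b'$ at distinct points $p$ and $q$ exists if and only if $(b-b')\cdot(p-q)=0$. The points $p_j^\pm$ and $q_j^\pm$ lie on the line through $m_j$ with direction $d_j^\pm$, and $r\cdot d_j^\pm$ is constant on this line for every $r\in\mathcal{R}$. Therefore (i) means that $(r_j^\pm-r_{j-1}^\pm)(m_j)\cdot d_j^\pm=0$ for both signs. Since $m_j-x_{j-1}=x_j-m_j=\frac12h_j\tau_j$, this reads
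\[(\nu_j\pm\varepsilon_j\tau_j)\cdot(U_j-U_{j-1})=\frac{h_j}{2}\big(\omega_{j-1}+\omega_j\pm(\theta_{j-1}+\theta_j)\big).\]
The sum of these two equations is equivalent to (\ref{E:omega}). By (\ref{E:tilt}) their difference is equivalent to (\ref{E:theta}).
\end{proof}

We first look at the long range effect of the chain. As in \cite{CHL23}, we compare the polygon and the curve by averaging over the pieces of the partition.

\begin{lemma}\label{L:long}
For large $n$ and all $u\in V(M_n)$ we have $|L(u)|\leq C\sqrt h\,\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:hinge} the restrictions of $u$ to the levers have the form (\ref{E:rj}) and satisfy Lemma \ref{L:kinematics} (i). The locks force $\theta_0=\theta_n=0$. We sum (\ref{E:theta}) over $j$. Since $g_1=g_n=0$ for large $n$, a summation by parts gives
\begin{equation}\label{E:sumzero}
\sum_{j=1}^{n-1}b_j\cdot U_j=0,\qquad\text{where}\quad b_j:=g_{j+1}\tau_{j+1}-g_j\tau_j.
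\end{equation}
Let $\tau(s,h)$ be the unit vector in the direction of $\int_0^1\gamma'(s-th)\,dt$. It is smooth in $(s,h)$ for small $|h|$, and we have $\tau(s,0)=\gamma'(s)$ and $\tau(s_j,h)=\tau_j$. It follows that $|b_j-h\,(g\gamma')'(s)|\leq Ch^2$ for $s\in[s_j,s_{j+1}]$. In particular $|b_j|\leq Ch$, and the averages $[u]_j:=h^{-1}\int_{s_j}^{s_{j+1}}u\circ\gamma\,ds$ satisfy
\begin{equation}\label{E:averages}
\Big|L(u)+\sum_{j=1}^{n-1}b_j\cdot[u]_j\Big|\leq Ch\int_0^\ell|u\circ\gamma|\,ds\leq Ch\,\|u\|_{H^1}.
\end{equation}
Let $\bar u_j$ be the average of $u$ over $B_j$. Since $u$ is affine on $T_j^+$, Lemma \ref{L:geometry} (i) and Poincar\'e's inequality give
\[|U_j-\bar u_j|^2\leq Ch^{-2}\int_{T_j^+}|u-\bar u_j|^2dx\leq C\int_{B_j}|\nabla u|^2dx.\]
The rescaled trace inequality on $B_j$ gives
\[|[u]_j-\bar u_j|^2\leq C\int_{B_j}\big(h^{-2}|u-\bar u_j|^2+|\nabla u|^2\big)dx\leq C\int_{B_j}|\nabla u|^2dx.\]
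By the bounded overlap of the $B_j$ we obtain
\[\sum_{j=1}^{n-1}|b_j|\,|U_j-[u]_j|\leq Ch\sqrt n\,\|\nabla u\|_{L^2(\Omega)}\leq C\sqrt h\,\|u\|_{H^1}.\]
Together with (\ref{E:sumzero}) and (\ref{E:averages}) this proves the claim.
\end{proof}

The short range effect is negligible. For $u\in C_c^\infty(\mathbb{R}^2,\mathbb{R}^2)$ let
\[L^{(n)}(u):=\sum_{j=1}^ng_j\,\tau_j\cdot(u(x_j)-u(x_{j-1})).\]
By (\ref{E:Lsmooth}) we have $\lim_{n\to\infty}L^{(n)}(u)=L(u)$.

\begin{lemma}\label{L:short}
Let $n$ be large and let $u\in C_c^\infty(\mathbb{R}^2,\mathbb{R}^2)$ satisfy $L^{(n)}(u)=0$. Then there is a Lipschitz field $v$, vanishing on $\{\dist(\cdot,\Gamma)\geq4h\}$, such that
\[u+v\in V(M_n)\qquad\text{and}\qquad\|v\|_{H^1}\leq C\sqrt h\,\|u\|_{C^2}.\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|_{C^2}\leq1$. Set $U_j:=u(x_j)$ and $\theta_0:=0$, and define $\theta_1,\dots,\theta_n$ by (\ref{E:theta}). Then $|\theta_j|\leq Cjh\leq C$ and $(-1)^n\theta_n=L^{(n)}(u)=0$.

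The numbers $\alpha_j:=h_j^{-1}\nu_j\cdot(U_j-U_{j-1})$ differ from $\nu_j\cdot\nabla u(x_j)\tau_j$ by at most $Ch$. Hence $|\alpha_j|\leq C$ and $|\alpha_j-\alpha_{j-1}|\leq Ch$. Set $\omega_0:=\alpha_1$ and define $\omega_1,\dots,\omega_n$ by (\ref{E:omega}). Then $\omega_1=\alpha_1$ and
\[\omega_j-\alpha_j=-(\omega_{j-1}-\alpha_{j-1})+(\alpha_j-\alpha_{j-1}),\quad 2\leq j\leq n,\]
so that $|\omega_j|\leq C$ for all $j$.

We assign the rigid motions (\ref{E:rj}) to the levers, those from Lemma \ref{L:kinematics} (i) to the links, and $r_0^+=r_0^-$ and $r_n^+=r_n^-$ to the two locks. The motion of a link takes values at $p_j^\pm$ and $q_j^\pm$ that differ from $U_j$ by at most $Ch$, and these points have distance at least $h$. Consequently the motion $r$ assigned to any piece satisfies $|\nabla r|\leq C$ and $|r-u|\leq Ch$ on that piece.

Set $v:=r-u$ on each piece and $v:=0$ on $\{\dist(\cdot,\Gamma)\geq4h\}$. This is consistent where pieces meet, and $v$ is $C$-Lipschitz on each piece. For two points in touching triangles the Lipschitz bound follows from Lemma \ref{L:geometry} (ii). A lock and its two levers carry the same rigid motion. In all remaining cases with $v\neq0$ at one of the two points, their distance is at least $ch$, and we use $|v|\leq Ch$. Thus $v$ has a $C$-Lipschitz extension to $\mathbb{R}^2$. This extension is bounded by $C$ and vanishes outside a set of area at most $Ch$, which gives the estimate.
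\end{proof}

\section{Non-local functionals on curves}\label{S:Curves}

Although an arc functional sees only a one-dimensional set, any finite family of objective linear functionals can be approximated by functionals on disjoint arcs.

\begin{proposition}\label{P:density}
Let $\Lambda_1,\dots,\Lambda_m\in(H^1)^\ast$ vanish on $\mathcal{R}$ and let $\eta>0$. Then there are arc functionals $L_1,\dots,L_m$ on pairwise disjoint arcs such that $\|L_i-\Lambda_i\|_{(H^1)^\ast}<\eta$ for all $i$.
\end{proposition}

We call (\ref{E:L}) a \emph{segment functional} if $\Gamma$ is a line segment. The following observation allows us to remove crossings.

\begin{lemma}\label{L:points}
Let $\gamma:[0,\ell]\to\Omega$ parametrize a segment and let $Y\subset(0,\ell)$ be finite. Every functional (\ref{E:L}) on this segment is a limit in $(H^1)^\ast$ of functionals (\ref{E:L}) with weights in $C_c^\infty((0,\ell)\setminus Y)$.
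\end{lemma}

\begin{proof}
The latter functionals form a linear space, and $H^1$ is reflexive. By the Hahn--Banach theorem it suffices to show that $L(u)=0$ whenever all of them vanish at $u$. For such $u$ the function $\varphi:=\gamma'\cdot u\circ\gamma$ is constant on each component of $(0,\ell)\setminus Y$. By the trace theorem its Douglas type integral
\[\int_0^\ell\int_0^\ell\frac{(\varphi(s)-\varphi(t))^2}{|s-t|^2}\,ds\,dt\]
is finite, and this excludes jumps. So $\varphi$ is constant, and $L(u)=-\int_0^\ell g'\varphi\,ds=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:density}]
Choose $3m$ pairwise non-parallel unit vectors and assign three of them to each index $i$. Fix $i$, and suppose that all segment functionals in the three assigned directions vanish at $u\in H^1$. Let $\tau$ be one of these directions. By Fubini's theorem $\int_\Omega\partial_\tau\psi\ \tau\cdot u\,dx=0$ for each smooth $\psi$ supported in a disc in $\Omega$, and therefore $\tau\cdot e(u)\tau=0$ a.e. A quadratic form on $\mathbb{R}^2$ that vanishes in three non-parallel directions is zero. Hence $e(u)=0$ and $u\in\mathcal{R}$. By the Hahn--Banach theorem there is a finite sum of segment functionals in the assigned directions whose distance to $\Lambda_i$ is less than $\eta/2$.

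If two segments in such a sum are collinear and intersect, we replace them by their union and add the weights. After this, any two segments occurring in the $m$ sums have at most one point in common. By Lemma \ref{L:points} we can make all weights vanish near these finitely many points, changing each sum by less than $\eta/2$. Discarding small neighborhoods of these points, we arrive at sums whose segments are all pairwise disjoint.

The complement in $\Omega$ of finitely many pairwise disjoint simple polygonal arcs is connected. We can therefore join an endpoint of one such arc to an endpoint of another by a simple polygonal arc in $\Omega$ that meets none of them elsewhere. Repeating this, we obtain $m$ pairwise disjoint simple polygonal arcs, the $i$-th of which contains all segments of the $i$-th sum. We extend the weights by zero. They vanish near all corners, so we may round off the corners without changing the sums. The $i$-th sum is now an arc functional $L_i$.
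\end{proof}

\section{Mosco convergence of constraints}\label{S:Constraints}

By a \emph{constraint} we mean a closed subspace $V$ of $H^1$ that contains $\mathcal{R}$. Then $V=\mathcal{R}\oplus(V\cap X)$, and we write $P_V$ for the orthogonal projection of $X$ onto $V\cap X$. Every orthogonal projection in $X$ arises in this way. We write $V_n\to V$ if $P_{V_n}\to P_V$ strongly; this convergence is metrizable. It holds under Mosco's conditions, \cite{Mosco69}:
\begin{enumerate}
\item[(a)] every $u$ in a dense subset of $V$ is the limit in $H^1$ of elements $u_n\in V_n$,
\item[(b)] every weak limit point of a bounded sequence of elements $u_n\in V_n$ lies in $V$.
\end{enumerate}
Indeed, (a) gives $P_{V_n}u\to u$ for $u\in V\cap X$. If $u\in X$ is orthogonal to $V\cap X$, then (b) gives $\mathcal{E}(P_{V_n}u)=\mathcal{E}(P_{V_n}u,u)\to0$. Note also that a decreasing sequence of constraints converges to its intersection.

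A \emph{packing} is a finite union of pairwise disjoint discs in $\Omega$. We call a constraint $V$ \emph{attainable} if there are packings $S_n$ such that $|S_n|\to0$ and $V(S_n)\to V$. By a diagonal argument, limits of attainable constraints are attainable.

\begin{theorem}\label{T:constraints}
Every constraint is attainable.
\end{theorem}

The chains provide the following special case.

\begin{proposition}\label{P:arcs}
Let $L_1,\dots,L_m$ be linearly independent arc functionals on pairwise disjoint arcs. Then $V:=\bigcap_i\ker L_i$ is attainable.
\end{proposition}

\begin{proof}
Let $M_n$ now denote the union of the $m$ chains. Then $|M_n|\leq C/n$. We claim that $V(M_n)\to V$. Condition (b) follows from Lemma \ref{L:long}.

To verify (a), recall that the restrictions of fields from $C_c^\infty(\mathbb{R}^2,\mathbb{R}^2)$ are dense in $H^1$. So there are such fields $w_1,\dots,w_m$ with $L_i(w_k)=\delta_{ik}$. The map $u\mapsto u-\sum_kL_k(u)w_k$ is a bounded projection onto $V$, and therefore smooth fields are dense in $V$. Let $u\in V$ be smooth. Since $L_i^{(n)}(u)\to0$ and $L_i^{(n)}(w_k)\to\delta_{ik}$, there are numbers $t_{n,k}\to0$ such that $u_n:=u+\sum_kt_{n,k}w_k$ satisfies $L_i^{(n)}(u_n)=0$ for all $i$ and all large $n$. We apply Lemma \ref{L:short} to $u_n$ on each arc. For large $n$ the resulting field $v_{n,i}$ vanishes on all chains but the $i$-th. Hence $u_n+\sum_iv_{n,i}$ belongs to $V(M_n)$, and it converges to $u$ in $H^1$. This proves the claim.

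For fixed $n$, Vitali's covering theorem gives pairwise disjoint discs $D_1,D_2,\dots\subset M_n$ that cover almost all of $M_n$. As $k\to\infty$, the constraints $V(D_1\cup\dots\cup D_k)$ decrease to $V(M_n)$. A diagonal choice yields packings $S_n\subset M_n$ with $V(S_n)\to V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:constraints}]
Suppose first that $V$ has finite codimension. Then $V=\bigcap_{i=1}^m\ker\Lambda_i$ with linearly independent $\Lambda_i\in(H^1)^\ast$ that vanish on $\mathcal{R}$. For small $\eta$ the functionals $L_i$ from Proposition \ref{P:density} are linearly independent, so $\bigcap_i\ker L_i$ is attainable by Proposition \ref{P:arcs}. The orthogonal projection onto the span of $m$ linearly independent vectors depends continuously on these vectors. Applying this to the vectors in $X$ that represent the functionals, we see that $\bigcap_i\ker L_i\to V$ as $\eta\to0$. Thus $V$ is attainable. Since $X$ is separable, every constraint is the intersection of a decreasing sequence of constraints of finite codimension.
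\end{proof}

\section{Mosco closure of elastic energies}\label{S:Closure}

We now state the main result. Mosco convergence of forms refers to the space $L^2$, see Appendix \ref{S:Notions}.

\begin{theorem}\label{T:main}
For a functional $F:L^2\to[0,+\infty]$ the following are equivalent.
\begin{enumerate}
\item[(i)] There are coefficients $a_n\geq1$ such that $\mathcal{E}_{a_n}\to F$ in the Mosco sense.
\item[(ii)] $F$ is an objective form and $F\geq\mathcal{E}$.
\item[(iii)] There are packings $S_n$ with $|S_n|\to0$ and numbers $\kappa_n>0$ such that, with
\[a_n=1+\kappa_n\mathbf{1}_{S_n},\]
we have $\mathcal{E}_{a_n}\to F$ in the Mosco sense and the resolvents converge in operator norm.
\end{enumerate}
\end{theorem}

To prove it we encode forms by operators on $X$. Let $F\geq\mathcal{E}$ be an objective form. By lower semicontinuity, $D(F)\cap X$ is a Hilbert space with scalar product $F(\cdot,\cdot)$. Its inclusion $J$ into $X$ is a contraction. Hence $K_F:=JJ^\ast$ is a self-adjoint operator on $X$ with $0\leq K_F\leq1$, and $K_Fw$ is the unique element of $D(F)\cap X$ such that
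\begin{equation}\label{E:KF}
F(K_Fw,v)=\mathcal{E}(w,v),\quad v\in D(F).
\end{equation}
Let $\iota:X\to L^2_0$ be the inclusion and set $G_F:=\iota K_F\iota^\ast$.

\begin{lemma}\label{L:weak}
Let $F_n,F\geq\mathcal{E}$ be objective forms. If $K_{F_n}\to K_F$ in the weak operator topology, then $G_{F_n}\to G_F$ in norm, the resolvents converge in norm, and $F_n\to F$ in the Mosco sense.
\end{lemma}

\begin{proof}
The first claim holds because $\iota$ is compact. By (\ref{E:KF}) we have $F(G_Ff,v)=\langle f,v\rangle_{L^2}$ for $f\in L^2_0$ and $v\in D(F)$. Therefore the resolvent $R_F^\lambda$ equals $(1+\lambda G_F)^{-1}G_F$ on $L^2_0$ and $\lambda^{-1}$ on $\mathcal{R}$, and likewise for $F_n$. The other two claims follow.
\end{proof}

The next lemma is a classical observation based on Halmos' dilation, \cite{Halmos50}. It is the reason why no elastic elements are needed in the chains.

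\begin{lemma}\label{L:Halmos}
Every self-adjoint operator $K$ on $X$ with $0\leq K\leq1$ is a limit of orthogonal projections in the weak operator topology.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $X$, and let $K_n$ be the upper left $n\times n$ block of the matrix of $K$. Let $P_n$ act as
\[\begin{pmatrix}K_n&(K_n-K_n^2)^{1/2}\\(K_n-K_n^2)^{1/2}&1-K_n\end{pmatrix}\]
on the span of the first $2n$ basis vectors and as zero on its orthogonal complement. Then $P_n=P_n^\ast=P_n^2$, and each matrix entry of $P_n$ equals that of $K$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (iii) implies (i). If (i) holds, then $F$ is a form. The $\liminf$-condition shows that it vanishes on $\mathcal{R}$, and the $\limsup$-condition together with the lower semicontinuity of $\mathcal{E}$ gives $F\geq\mathcal{E}$.

Assume (ii). For a packing $S$ let $Q_S\geq0$ be the bounded self-adjoint operator on $X$ with $\mathcal{E}(Q_Su,u)=\int_SW(x,e(u))\,dx$. Its kernel is $V(S)\cap X$. By (\ref{E:KF}) the operator associated with $\mathcal{E}_{1+\kappa\mathbf{1}_S}$ is $(1+\kappa Q_S)^{-1}$, and by the spectral theorem
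\begin{equation}\label{E:stiff}
\lim_{\kappa\to\infty}(1+\kappa Q_S)^{-1}=P_{V(S)}\quad\text{strongly.}
\end{equation}
Fix a metric for the weak operator topology on the contractions of $X$. By Lemma \ref{L:Halmos} there is a constraint $V_n$ such that $P_{V_n}$ is within $1/n$ of $K_F$. By Theorem \ref{T:constraints} there is a packing $S_n$ with $|S_n|<1/n$ such that $P_{V(S_n)}$ is within $1/n$ of $P_{V_n}$. By (\ref{E:stiff}) there is some $\kappa_n$ such that $(1+\kappa_nQ_{S_n})^{-1}$ is within $1/n$ of $P_{V(S_n)}$. For $a_n=1+\kappa_n\mathbf{1}_{S_n}$ we obtain
\begin{equation}\label{E:WOT}
\lim_{n\to\infty}K_{\mathcal{E}_{a_n}}=K_F\quad\text{in the weak operator topology,}
\end{equation}
and Lemma \ref{L:weak} gives (iii).
\end{proof}

In particular, all forms in Examples \ref{Ex:forms} are limits of dilute two-phase composites. Dropping the lower bound on the coefficients, we obtain the planar closure theorem.

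\begin{theorem}\label{T:closure}
A functional $F:L^2\to[0,+\infty]$ is the Mosco limit of $\mathcal{E}_{a_n}$ for some sequence of coefficients $a_n$ if and only if it is an objective form. Each $a_n$ can be chosen to take only two values.
\end{theorem}

\begin{proof}
Necessity is seen as before. Let $\mathcal{C}$ be the set of Mosco limits of energies $\mathcal{E}_a$ with two-valued $a$; it is closed under Mosco convergence. Let $F$ be an objective form that is finite and continuous on $L^2$, and let $\delta>0$. Theorem \ref{T:main}, applied with $\delta W$ in place of $W$, shows that $F+\delta\mathcal{E}\in\mathcal{C}$. Since $H^1$ is dense in $L^2$, these forms converge to $F$ in the Mosco sense as $\delta\to0$. Hence $F\in\mathcal{C}$. An arbitrary objective form $F$ is the increasing limit of its Moreau--Yosida approximations $u\mapsto\inf_v\{F(v)+k\|u-v\|_{L^2}^2\}$, which are finite, continuous and objective.
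\end{proof}

\section{Mosco limits of diffusion energies}\label{S:Scalar}

In this section functions are real valued and $\partial\Omega$ is smooth. For a coefficient $a$ let $\mathcal{D}_a(u):=\int_\Omega a|\nabla u|^2dx$ on $H^1(\Omega)$ and $\mathcal{D}_a:=+\infty$ on the rest of $L^2(\Omega)$.

\begin{assumption}\label{A:graph}
The pair $(I,E)$ is a finite simple graph without triangles and with $E\neq\emptyset$. For distinct $i,j\in I$ we are given numbers $c_{ij}=c_{ji}$, positive if $ij\in E$ and zero otherwise. The sets $A_i$, $i\in I$, form a measurable partition of $\Omega$ and have positive area.
\end{assumption}

We write $\chi^i:=\mathbf{1}_{A_i}$ and define
\begin{equation}\label{E:network}
F\Big(\sum_it_i\chi^i\Big):=\sum_{ij\in E}c_{ij}(t_i-t_j)^2,
\end{equation}
and $F:=+\infty$ off the span of the $\chi^i$. This is a Dirichlet form in the sense of \cite{CES02, Mosco94}, and it vanishes on constants.

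\begin{theorem}\label{T:scalar}
Let Assumption \ref{A:graph} be satisfied. If (\ref{E:network}) is the Mosco limit of $\mathcal{D}_{a_n}$ for some sequence of coefficients $a_n$, then $\#E\leq2\,\#I$.
\end{theorem}

The complete bipartite graph with $4+5$ vertices has $20$ edges. So the planar diffusion energies are not dense in the Dirichlet forms that vanish on constants. The proof extracts from $\mathcal{D}_{a_n}$ a weighted planar graph that almost covers $(I,E)$. The final count resembles the use of Euler's formula for planar covers, see \cite{Hlineny10}.

Suppose that $\mathcal{D}_n:=\mathcal{D}_{a_n}\to F$. By Appendix \ref{S:Notions} we may assume that $a_n\in C^\infty(\overline\Omega)$. Let $f^j\in D(F)$ be defined by $F(\chi^j,\cdot)=\langle f^j,\cdot\rangle$ on $D(F)$. Then
\begin{equation}\label{E:fj}
f^j=-c_{ij}/|A_i|\quad\text{on }A_i,\quad i\neq j.
\end{equation}

\begin{lemma}\label{L:potentials}
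There are non-negative functions $u_n^i\in C^\infty(\overline\Omega)$ with vanishing normal derivatives on $\partial\Omega$ and $\sum_iu_n^i=1$ such that the following holds.
\begin{enumerate}
\item[(i)] We have $u_n^i\to\chi^i$ and $f_n^i:=-\diverg(a_n\nabla u_n^i)\to f^i$ in $L^2(\Omega)$.
\item[(ii)] For any $\delta>0$ and any distinct $i,j,k\in I$ we have
\[\lim_{n\to\infty}\int_{\{u_n^i\geq\delta,\ u_n^j\geq\delta\}}a_n|\nabla u_n^k|^2dx=0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_n^\lambda$ be the resolvent of $\mathcal{D}_n$. For fixed $\lambda$ we have $R_n^\lambda\chi^i\to R_F^\lambda\chi^i$. Since $D(F)$ is finite dimensional, $\lambda(\chi^i-\lambda R_F^\lambda\chi^i)\to f^i$ as $\lambda\to\infty$. If $\lambda_n\to\infty$ slowly enough, then $\lambda_n(\chi^i-\lambda_nR_n^{\lambda_n}\chi^i)\to f^i$. Choose non-negative $\chi_n^i\in C^\infty(\overline\Omega)$ with $\sum_i\chi_n^i=1$ and $\|\chi_n^i-\chi^i\|_{L^2(\Omega)}\leq\lambda_n^{-2}$, and set $u_n^i:=\lambda_nR_n^{\lambda_n}\chi_n^i$. These solutions of Neumann problems are smooth and non-negative, they sum to one, and they satisfy (i). In particular,
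\begin{equation}\label{E:energies}
\mathcal{D}_n(u_n^i,u_n^j)=\langle f_n^i,u_n^j\rangle\to F(\chi^i,\chi^j),\quad i,j\in I.
\end{equation}

Let $y,z\in I$ be distinct and not adjacent, and set $\zeta_n:=\min(u_n^y,u_n^z)$. Then $\zeta_n\to0$ in $L^2(\Omega)$. The functions $u_n^y-u_n^z$ and $|u_n^y-u_n^z|=u_n^y+u_n^z-2\zeta_n$ have the same energy. Expanding this identity and using (\ref{E:energies}), we find that
\begin{equation}\label{E:min}
\mathcal{D}_n(\zeta_n)=\langle f_n^y+f_n^z,\zeta_n\rangle-\mathcal{D}_n(u_n^y,u_n^z)\to0.
\end{equation}
Testing the equation for $u_n^k$ with $\zeta_n^2u_n^k$ gives, for any $k\in I$,
\begin{equation}\label{E:Caccioppoli}
\int_\Omega a_n\zeta_n^2|\nabla u_n^k|^2dx\leq2\int_\Omega|f_n^k|\,\zeta_n\,dx+4\mathcal{D}_n(\zeta_n)\to0.
\end{equation}
Since there are no triangles, two of the vertices $i,j,k$ in (ii) are not adjacent. If these are $i$ and $j$, then (ii) follows from (\ref{E:Caccioppoli}). Otherwise we may assume that they are $i$ and $k$, and we take $\zeta_n=\min(u_n^i,u_n^k)$. On $\{u_n^k<u_n^i\}$ we have $\nabla u_n^k=\nabla\zeta_n$ and use (\ref{E:min}). On $\{u_n^k\geq u_n^i\geq\delta\}$ we have $\zeta_n\geq\delta$ and use (\ref{E:Caccioppoli}).
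\end{proof}

\begin{proof}[Proof of Theorem \ref{T:scalar}]
We drop the index $n$ from $a_n$ and $u_n^i$, and $o(1)$ refers to $n\to\infty$. Let $\delta:=1/(2\,\#I)$. Given $t\in(0,\delta)^I$, let $\Omega_i$ be the set of points of $\Omega$ at which $\max_k(u^k+t_k)$ is attained only for $k=i$. Let $\Sigma_{ij}$ be the set of points at which it is attained for both $i$ and $j$. Since $\max_ku^k\geq2\delta$, we have
\[\Sigma_{ij}\subset\{u^i\geq\delta,\ u^j\geq\delta\}\cap\{u^i-u^j=t_j-t_i\}.\]
We apply Sard's theorem on $\overline\Omega$ and on $\partial\Omega$ to the maps $(u^i-u^j)_{j\in I'}$, where $I'\subset I\setminus\{i\}$ has one, two or three elements. It shows that for almost every $t$ the sets $\Sigma_{ij}$ consist of finitely many smooth curves, which meet $\partial\Omega$ transversally and meet each other only at finitely many interior triple points, with positive angles. For such $t$ each $\Omega_i$ has finitely many components, and these have piecewise smooth boundaries. Consider
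\[\eta(t):=\sum_{i,j,k\ \text{distinct}}\int_{\Sigma_{ij}}a|\nabla u^k|\,d\mathcal{H}^1.\]
By the coarea formula the average of $\eta$ over $(0,\delta)^I$ is at most
\[\delta^{-1}\sum_{i,j,k\ \text{distinct}}\int_{\{u^i\geq\delta,\ u^j\geq\delta\}}a\,|\nabla u^k|\,|\nabla(u^i-u^j)|\,dx.\]
This is $o(1)$ by Lemma \ref{L:potentials} (ii) and (\ref{E:energies}). For each $n$ we fix some $t$ as above in such a way that $\eta(t)=o(1)$. Lemma \ref{L:potentials} (i) implies that $|\Omega_i\triangle A_i|=o(1)$.

For components $Z$ of $\Omega_i$ and $Z'$ of $\Omega_j$, $j\neq i$, define
\[m(Z):=\frac{|Z|}{|A_i|}\qquad\text{and}\qquad\Phi(Z,Z'):=\frac12\int_{\partial Z\cap\partial Z'}a\,|\nabla(u^i-u^j)|\,d\mathcal{H}^1.\]
Then $\Phi$ is symmetric and non-negative, and $\sum_{Z\subset\Omega_i}m(Z)=1+o(1)$. If $\nu$ is the outer normal of $Z$, the divergence theorem gives
\[-\int_Zf_n^j\,dx=\int_{\partial Z\cap\Omega}a\,\partial_\nu u^j\,d\mathcal{H}^1.\]
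On $\partial Z\cap\Sigma_{ik}$ with $k\neq j$ the integrand is bounded by one of the integrands in $\eta(t)$. On $\partial Z\cap\Sigma_{ij}$ we have $\partial_\nu(u^j-u^i)=|\nabla(u^j-u^i)|$, and because $\sum_ku^k=1$,
\[\partial_\nu u^j=\frac12|\nabla(u^j-u^i)|-\frac12\sum_{k\neq i,j}\partial_\nu u^k.\]
Moreover, $\int_{\Omega_i}\big|f_n^j+c_{ij}/|A_i|\big|\,dx=o(1)$ by (\ref{E:fj}). Altogether we obtain
\begin{equation}\label{E:balance}
\sum_{Z'\subset\Omega_j}\frac{\Phi(Z,Z')}{c_{ij}}=m(Z)+\rho(Z,j),\quad Z\subset\Omega_i,\ ij\in E,\qquad\text{with}\quad\sum_{Z,j}|\rho(Z,j)|=o(1).
\end{equation}

Let $\mathcal{G}$ be the graph whose vertices are all the components, and in which $Z\subset\Omega_i$ and $Z'\subset\Omega_j$ are joined if $ij\in E$ and they share a boundary arc. We give this edge the weight $\Phi(Z,Z')/c_{ij}$. By (\ref{E:balance}) the total weight of all edges is $\#E+o(1)$.

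The components are disjoint connected open sets, so $\mathcal{G}$ is planar. It has no triangles because $(I,E)$ has none. By Euler's formula each subgraph of $\mathcal{G}$ has at most twice as many edges as vertices. By Hall's marriage theorem we can therefore assign each edge to one of its endpoints so that no vertex receives more than two edges. By (\ref{E:balance}) an edge assigned to $Z$ has weight at most $m(Z)+\sum_j|\rho(Z,j)|$. Hence the total weight is at most $2\sum_Zm(Z)+o(1)=2\,\#I+o(1)$.
\end{proof}

The obstruction also affects forms that are finite everywhere.

\begin{corollary}\label{C:kernel}
There is a bounded symmetric kernel $k\geq0$ on $\Omega\times\Omega$ such that
\[u\mapsto\int_\Omega\int_\Omega(u(x)-u(y))^2\,k(x,y)\,dx\,dy\]
is not a Mosco limit of energies $\mathcal{D}_a$.
\end{corollary}

\begin{proof}
Take a graph as in Assumption \ref{A:graph} with $\#E>2\,\#I$. Let $k_N:=N$ on each $A_i\times A_i$ and $k_N:=c_{ij}/(2|A_i||A_j|)$ on $A_i\times A_j$ for $i\neq j$. The associated forms increase to (\ref{E:network}) as $N\to\infty$. If all of them were Mosco limits of energies $\mathcal{D}_a$, then so would be (\ref{E:network}), contrary to Theorem \ref{T:scalar}.
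\end{proof}

\section{Application to equilibrium and eigenvalue problems}\label{S:Apps}

We return to the setting of Section \ref{S:Energies}. A \emph{balanced load} is a functional $\Lambda\in(H^1)^\ast$ that vanishes on $\mathcal{R}$; it may comprise body forces and boundary tractions. Given an objective form $F\geq\mathcal{E}$, the \emph{equilibrium} under $\Lambda$ is the unique minimizer of $F-2\Lambda$ on $X$. For a coefficient $a$ let $\lambda_1(a)\leq\lambda_2(a)\leq\dots$ be the nonzero eigenvalues of $\mathcal{E}_a$ in $L^2$, repeated according to multiplicity.

\begin{theorem}\label{T:apps}\mbox{}
\begin{enumerate}
\item[(i)] Let $F\geq\mathcal{E}$ be an objective form. The coefficients $a_n$ in Theorem \ref{T:main} (iii) can be chosen so that, for every balanced load, the equilibria of $\mathcal{E}_{a_n}$ converge weakly in $H^1$ to the equilibrium of $F$.
\item[(ii)] Let $\mu_1\leq\mu_2\leq\dots$ be real numbers. There are coefficients $a_n\geq1$ with $\lim_{n\to\infty}\lambda_k(a_n)=\mu_k$ for all $k$ if and only if $\mu_k\geq\lambda_k(1)$ for all $k$. In this case one can take $a_n=1+\kappa_n\mathbf{1}_{S_n}$ with packings $S_n$ such that $|S_n|\to0$.
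\end{enumerate}
\end{theorem}

\begin{proof}
If $\Lambda=\mathcal{E}(w,\cdot)$ with $w\in X$, then the equilibrium of $F$ is $K_Fw$ by (\ref{E:KF}). So (i) restates (\ref{E:WOT}). In (ii) necessity follows from the min-max principle. For sufficiency let $(\phi_k)_k$ be an orthonormal basis of $L^2_0$ of eigenfunctions of $\mathcal{E}$ with eigenvalues $\lambda_k(1)$. The form $F(u):=\sum_k\mu_k\langle u,\phi_k\rangle_{L^2}^2$ is objective and dominates $\mathcal{E}$. By (\ref{E:WOT}) and Lemma \ref{L:weak} the compact operators $G_{\mathcal{E}_{a_n}}$ converge to $G_F$ in norm, and hence $\lambda_k(a_n)^{-1}\to\mu_k^{-1}$.
\end{proof}

\appendix

\section{Facts on Mosco convergence}\label{S:Notions}

Let $H$ be a separable Hilbert space. Forms $F_n$ on $H$ \emph{converge to $F:H\to[0,+\infty]$ in the Mosco sense} if
\begin{enumerate}
\item[(i)] $F(u)\leq\liminf_nF_n(u_n)$ whenever $u_n\to u$ weakly, and
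\item[(ii)] each $u\in H$ is the strong limit of a sequence $(u_n)_n$ with $\limsup_nF_n(u_n)\leq F(u)$.
\end{enumerate}
The limit $F$ is then again a form, \cite[Proposition 6.8 and Theorem 11.10]{DalMaso93}.

For $\lambda>0$ the resolvent $R_F^\lambda f$ is the minimizer of $u\mapsto F(u)+\lambda\|u\|^2-2\langle f,u\rangle$. Mosco convergence of forms is equivalent to the strong convergence $R_{F_n}^\lambda\to R_F^\lambda$ for every $\lambda>0$, \cite[Theorem 2.4.1]{Mosco94}. It suffices to test countably many $\lambda$ and $f$, so the convergence is metrizable. In particular, the set of Mosco limits of any given class of forms is closed.

Two simple cases were used above. An increasing sequence of forms converges to its supremum, because forms are weakly lower semicontinuous. If coefficients $a_k$ with common upper and lower bounds converge a.e. to $a$, then $\mathcal{D}_{a_k}\to\mathcal{D}_a$. Here (ii) follows from dominated convergence, and (i) follows from the weak convergence of $\sqrt{a_k}\,\nabla u_k$ to $\sqrt a\,\nabla u$ along sequences of bounded energy.

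\end{document}
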